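\documentclass[reqno]{amsart}

\usepackage{amsmath, amssymb, amsthm, lmodern, enumerate}
\usepackage[left=3cm,right=3cm,top=4cm,bottom=3cm]{geometry}
\usepackage{hyperref}
\hypersetup{colorlinks=true,linkcolor=black,citecolor=black,urlcolor=black}

\newcommand{\IE}{\mathbb{E}}
\newcommand{\IP}{\mathbb{P}}
\newcommand{\IR}{\mathbb{R}}
\newcommand{\IN}{\mathbb{N}}
\newcommand{\IZ}{\mathbb{Z}}
\newcommand{\IQ}{\mathbb{Q}}
\newcommand{\eins}{\mathbf{1}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[A short proof of the existence of factor allocations]
{A short proof of the existence of factor allocations for random measures
not charging small sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

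\begin{abstract}
Two jointly stationary, ergodic random measures $\xi$ and $\eta$ on $\IR^d$
with the same finite intensity are balanced by a factor allocation if $\xi$
vanishes on $(d-1)$-rectifiable sets (Huesmann and M\"uller), and even if it
only vanishes on hyperplanes (Khezeli and Mellick). We give a short,
self-contained proof. It cuts each orbit of the shift into countably many cells
and replaces an arbitrary equivariant coupling, cell by cell, with a quantile
map. It needs no optimal transport, no stable marriage and no auxiliary point
process.
\end{abstract}

\maketitle

\section{Introduction}

Consider two jointly stationary random measures $\xi$ and $\eta$ on $\IR^d$. A
random map $T:\IR^d\to\IR^d$ that commutes with translations is called an
allocation. It balances $\xi$ and $\eta$ if $T_\#\xi=\eta$ almost surely, and it
is a factor if it is a measurable function of $(\xi,\eta)$. For an ergodic pair,
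equal finite intensities guarantee an equivariant coupling, which may split mass
\cite[Theorem 5.1]{LT09}. They do not guarantee a balancing allocation, even for
diffuse measures \cite[Section 8]{LT21}. Huesmann and M\"uller gave a sufficient
condition that involves only the source:

\begin{thm}[{\cite[Theorem 1.2]{HM23}}]\label{thm:HM}
Suppose that $(\xi,\eta)$ is stationary and ergodic, that the two intensities
are equal and finite, and that almost surely every $(d-1)$-rectifiable set is
$\xi$-null. Then some factor allocation balances $\xi$ and $\eta$.
\end{thm}

Their proof rests on the equivariant optimal transport theory of \cite{H16}, on
a uniqueness result for partial transport with concave cost, and on two
reductions to mutually singular measures. Independently, Khezeli and Mellick
\cite{KM23} showed that it is enough for $\xi$ to vanish on hyperplanes. Their
argument is the simplest earlier one that we know, and it has three stages. They
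quotient out the directions in which $(\xi,\eta)$ is invariant, obtain a factor
point process from a lacunary section, and then apply
\cite[Theorem 1.1]{LT21}. That theorem is proved by extending the stable
marriage algorithm of \cite{HHP06} to diffuse sources and treating four types of
target measure in turn.

The purpose of this note is a direct proof. It gives the statement in the
following form, where $\Lambda=[0,1)^d$ and $\mathcal I$ is the $\sigma$-algebra
of translation-invariant events.

\begin{thm}\label{thm:main}
Suppose that $\xi$ and $\eta$ are jointly stationary with finite intensities and
that $\IE[\xi(\Lambda)\mid\mathcal I]=\IE[\eta(\Lambda)\mid\mathcal I]$. If
almost surely every affine hyperplane is $\xi$-null, then some factor allocation
balances $\xi$ and $\eta$.
\end{thm}

Hyperplanes are $(d-1)$-rectifiable, so this contains Theorem \ref{thm:HM},
together with the non-ergodic version mentioned in \cite{HM23}. The statement is
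part of \cite[Theorem 1.2]{KM23}; our contribution is the proof.

The argument takes place in the space $\Omega$ of pairs of measures rather than
in $\IR^d$. There, a balancing factor allocation amounts to a map
$f:\Omega\to\Omega$ that moves points within their orbits and sends the Palm
measure of $\xi$ to that of $\eta$. A greedy construction gives a coupling of the
two Palm measures that stays within orbits. A compactness argument cuts every
orbit into countably many cells. Conditioned on a cell, the Palm measure of $\xi$
has no atoms, except on trivial orbits. We may therefore replace the conditioned
coupling by the quantile map between its marginals. Both marginals live on one
orbit, so this map stays within that orbit. Since the cells are subsets of
$\Omega$, the resulting allocation automatically respects any symmetries of
$(\xi,\eta)$, and no quotient has to be taken. The nature of $\eta$ plays no
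role.

Several ingredients come from earlier work. The link between allocations and
shift-couplings of Palm measures is due to \cite{HP05} and
\cite[Theorem 4.1]{LT09}. Lemma \ref{lem:coupling} is the existence half of
\cite[Theorem 5.1]{LT09}, and our proof is a variant of the exhaustion argument
behind Thorisson's shift-coupling theorem \cite{Th96}. Lemma \ref{lem:cells}
adapts the local argument behind lacunary sections \cite{Fo74,Ke92}, which was
brought to this problem in \cite{KM23}. Matching measures through a Borel
isomorphism and distribution functions is a classical device, and working cell
by cell is also the approach to diffuse targets in \cite{LT21}, where the cells
are attached to the points of an auxiliary process. We prove everything we need
apart from the textbook facts (F1)--(F4) listed in Section \ref{sec:setup}.

\begin{rem}
Let $H$ be the group of translations fixing $(\xi,\eta)$. The hypothesis on
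hyperplanes is used only once, to ensure that the cosets of $H$ are $\xi$-null
when $H\neq\IR^d$. By (F4), $H$ is a countable union of cosets of the largest
linear subspace $V$ that it contains. Hence the proof applies unchanged if $\xi$
vanishes on all translates of $V$, which is condition (iv) of
\cite[Theorem 1.2]{KM23}.
\end{rem}

\section{Setup and Preliminaries}\label{sec:setup}

Let $\mathcal M$ be the space of locally finite Borel measures on $\IR^d$ with
the vague topology, and put $\Omega=\mathcal M\times\mathcal M$. For
$x\in\IR^d$ set $(\theta_x\alpha)(B)=\alpha(B+x)$, and let $\theta_x$ act on both
coordinates of $\Omega$. Since we are looking for a factor, we may take $\xi$ and
$\eta$ to be the coordinate maps of $\Omega$ and $\IP$ to be their joint law,
which is invariant under every $\theta_x$. A factor allocation is then a Borel
map $T:\Omega\times\IR^d\to\IR^d$ with
\begin{equation}\label{eq:alloc}
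T(\theta_z\omega,x)=T(\omega,x+z)-z\qquad
\text{for all }\omega\in\Omega,\ x,z\in\IR^d.
\end{equation}

We use the following standard facts.
\begin{enumerate}
\item[(F1)] The space $\Omega$ is Polish, and $(x,\omega)\mapsto\theta_x\omega$
is continuous (see \cite[Chapter 4]{Ka17} for the vague topology).
\item[(F2)] Every uncountable Polish space is Borel isomorphic to $[0,1]$
\cite[15.6]{Ke95}.
\item[(F3)] If $p$ is a Borel map between Polish spaces, $Q$ is a finite measure
on its domain and $m=p_\#Q$, then $Q=\int Q_c\,m(dc)$ for a probability kernel
$(Q_c)$ with $Q_c(p^{-1}\{c\})=1$ for $m$-a.e.\ $c$ \cite[17.35]{Ke95}.
\item[(F4)] In a suitable basis, a closed subgroup of $\IR^d$ has the form
$\IR^k\times\IZ^l\times\{0\}^{d-k-l}$ \cite[Chapter VII, \S1.2]{Bo66}. In
particular, a proper closed subgroup is covered by countably many hyperplanes.
\end{enumerate}

By (F1), the stabilizer $H(\omega)=\{x:\theta_x\omega=\omega\}$ is a closed
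subgroup of $\IR^d$, and it is constant along each orbit
$\{\theta_x\omega:x\in\IR^d\}$. Also by (F1), the set
\[
R_L=\{(\omega,\theta_x\omega):\omega\in\Omega,\ x\in L\}
\]
is closed in $\Omega\times\Omega$ for compact $L\subset\IR^d$. Hence the orbit
relation $R=R_{\IR^d}$ is Borel, and so is every orbit.

An \emph{equivariant random measure} on $\IR^d$ is a kernel $\alpha$ from
$\Omega$ to $\IR^d$ with $\alpha(\theta_z\omega,B-z)=\alpha(\omega,B)$ for all
$\omega$, $z$ and Borel sets $B$. On $\IR^d\times\IR^d$ the definition is the
same, with $z$ replaced by $(z,z)$. All kernels below are countable sums of
finite kernels, so Fubini's theorem applies to them. The \emph{Palm measures} of
equivariant random measures $\alpha$ on $\IR^d$ and $q$ on $\IR^d\times\IR^d$ are
the measures on $\Omega$ and $\Omega\times\Omega$ given by
\[
\IP_\alpha(A)=\IE\int_\Lambda\eins_A(\theta_x\omega)\,\alpha(dx),\qquad
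\IP_q(D)=\IE\int_{\Lambda\times\IR^d}
\eins_D(\theta_x\omega,\theta_y\omega)\,q(dx,dy).
\]
Note that $\IP_q$ is concentrated on $R$. If $A$ is invariant, then
$\IP_\alpha(A)=\IE[\eins_A\,\alpha(\Lambda)]$. Thus the assumption on the
intensities in Theorem \ref{thm:main} implies that $\IP_\xi$ and $\IP_\eta$ are
finite and agree on invariant Borel sets.

The next lemma records the mass transport principle and Campbell's formula in
the form we need.

\begin{lem}\label{lem:palm}
Let $\alpha$ and $\beta$ be equivariant random measures on $\IR^d$.
\begin{enumerate}[(a)]
\item If $\alpha$ and $\beta$ are the marginals of an equivariant random measure
$q$, then $\IP_\alpha$ and $\IP_\beta$ are the marginals of $\IP_q$. In
particular, they agree on invariant Borel sets.
\item If $\IP_\alpha=\IP_\beta$ and this measure is finite, then $\alpha=\beta$
almost surely.
\end{enumerate}
\end{lem}

\begin{proof}
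(a) The first marginal of $\IP_q$ is $\IP_\alpha$ by definition. For Borel
$A\subset\Omega$, the random measure $q'=\eins_A(\theta_y\omega)\,q(dx,dy)$ is
equivariant. By stationarity,
\[
\IP_q(\Omega\times A)=\sum_{z\in\IZ^d}\IE\,q'\bigl(\Lambda\times(\Lambda+z)\bigr)
=\sum_{z\in\IZ^d}\IE\,q'\bigl((\Lambda-z)\times\Lambda\bigr)=\IP_\beta(A).
\]
If $A$ is invariant, then $A\times\Omega$ and $\Omega\times A$ have the same
intersection with $R$, so $\IP_\alpha(A)=\IP_\beta(A)$.

(b) For Borel $A\subset\Omega$, the measure
$B\mapsto\IE\int_B\eins_A(\theta_x\omega)\,\alpha(dx)$ is translation-invariant
and finite on $\Lambda$, so it equals $\IP_\alpha(A)\,\mathsf{Leb}$. Hence the
Borel bijection $(\omega,x)\mapsto(\theta_x\omega,x)$ sends
$\IP(d\omega)\alpha(\omega,dx)$ to $\IP_\alpha\otimes\mathsf{Leb}$, and likewise
for $\beta$. It follows that $\IE[\eins_A\,\alpha(B)]=\IE[\eins_A\,\beta(B)]$ for
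all $A$ and $B$. So almost surely $\alpha$ and $\beta$ are finite and equal on
all bounded boxes with rational corners.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}

Throughout this section $\xi$ and $\eta$ are as in Theorem \ref{thm:main}. We
construct a coupling in Subsection \ref{sec:coupling} and the cells in Subsection
\ref{sec:cells}. The two are combined into a map on $\Omega$ in Subsection
\ref{sec:rearr}, from which we read off the allocation in Subsection
\ref{sec:alloc}.

\subsection{An equivariant coupling}\label{sec:coupling}

\begin{lem}\label{lem:coupling}
There is an equivariant random measure $q$ on $\IR^d\times\IR^d$ whose marginals
are almost surely $\xi$ and $\eta$.
\end{lem}

\begin{proof}
Put
\[
a(x)=\int e^{-|x-z|}\,(\xi+\eta)(dz),\qquad
w(x,y)=\frac{e^{-|x-y|}}{1+a(x)+a(y)},
\]
with $1/\infty=0$. Then $\int w(x,y)\,\eta(dy)\le1$ for all $x$ and
$\int w(x,y)\,\xi(dx)\le1$ for all $y$. Since $\IE\,a(0)<\infty$ and
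$a(x)\le e^{|x|}a(0)$, almost surely $w>0$ everywhere.

Start with $\xi_0=\xi$ and $\eta_0=\eta$. Given $\xi_n$ and $\eta_n$, let
$q_n=w\cdot(\xi_n\otimes\eta_n)$, and obtain $\xi_{n+1}$ and $\eta_{n+1}$ by
subtracting the marginals of $q_n$ from $\xi_n$ and $\eta_n$. By the two bounds
on $w$, these are nonnegative equivariant random measures. They decrease to
limits $\xi_\infty$ and $\eta_\infty$, and $q=\sum_nq_n$ has marginals
$\xi-\xi_\infty$ and $\eta-\eta_\infty$.

Each $q_n$ dominates $w\cdot(\xi_\infty\otimes\eta_\infty)$, while the sum $q$ is
locally finite. Therefore $\xi_\infty\otimes\eta_\infty=0$ almost surely, that
is, the invariant events $\{\xi_\infty=0\}$ and $\{\eta_\infty=0\}$ cover
$\Omega$ up to a null set. By Lemma \ref{lem:palm}(a) and the assumption on the
intensities,
\[
\IE[\eins_A\,\xi_\infty(\Lambda)]=\IE[\eins_A\,\eta_\infty(\Lambda)]
\]
for every invariant Borel set $A$. Taking for $A$ each of these two events shows
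that $\xi_\infty(\Lambda)=\eta_\infty(\Lambda)=0$ almost surely. By stationarity,
$\xi_\infty=\eta_\infty=0$ almost surely.
\end{proof}

\subsection{Cutting the orbits into cells}\label{sec:cells}

The following lemma involves no probability. We call the nonempty fibres of the
map $C$ \emph{cells}.

\begin{lem}\label{lem:cells}
There is a Borel map $C:\Omega\to\IN\times\{0,1\}^{\IN}$ such that
\begin{enumerate}[(i)]
\item each cell is contained in one orbit;
\item each orbit meets only countably many cells.
\end{enumerate}
\end{lem}

\begin{proof}
Fix a countable base $(B_n)_{n\in\IN}$ of the topology of $\Omega$, and consider
the compact sets $K_r(\omega)=\{\theta_x\omega:|x|\le r\}$. For every $\omega$
there is an $n$ with
\begin{equation}\label{eq:good}
\omega\in B_n\quad\text{and}\quad K_1(\omega)\cap B_n=K_3(\omega)\cap B_n.
\end{equation}
Otherwise there would be points $x_k$ with $|x_k|\le3$,
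$\theta_{x_k}\omega\to\omega$ and $\theta_{x_k}\omega\notin K_1(\omega)$. Passing
to a subsequence, $x_k\to h$. Then $\theta_h\omega=\omega$, so
$\theta_{x_k}\omega=\theta_{x_k-h}\omega\in K_1(\omega)$ for large $k$, a
contradiction.

Let $n(\omega)$ be the least $n$ satisfying \eqref{eq:good}. We want $C(\omega)$
to record $n(\omega)$ and the set $K_1(\omega)\cap B_{n(\omega)}$. To do this
measurably, put
\[
J^n_r(\omega)=\{j\in\IN:B_j\subset B_n\setminus K_r(\omega)\}\in\{0,1\}^{\IN},
\qquad C(\omega)=\bigl(n(\omega),J_1^{n(\omega)}(\omega)\bigr).
\]
The open set $B_n\setminus K_r(\omega)$ is the union of the $B_j$ with
$j\in J_r^n(\omega)$. So, for fixed $n$, the sets $J^n_r(\omega)$ and
$K_r(\omega)\cap B_n$ determine each other. The map $J_r^n$ is Borel, because
$\{\omega:K_r(\omega)\cap B_j\neq\emptyset\}=\bigcup_{|x|\le r}\theta_x^{-1}B_j$
is open. Since \eqref{eq:good} says that $\omega\in B_n$ and
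$J_1^n(\omega)=J_3^n(\omega)$, the maps $n(\cdot)$ and $C$ are Borel as well.

(i) If $C(\omega)=C(\omega')$ and $n=n(\omega)$, then
$\omega'\in K_1(\omega')\cap B_n=K_1(\omega)\cap B_n$. So $\omega'$ lies in the
orbit of $\omega$.

(ii) Fix $\omega$, and let $\omega'=\theta_x\omega$ and $n=n(\omega')$. Choose
$z\in\IQ^d$ with $|z-x|\le1$. Then
\[
K_1(\omega')\subset K_2(\theta_z\omega)\subset K_3(\omega'),
\]
and by \eqref{eq:good} for $\omega'$ all three sets have the same intersection
with $B_n$. Hence $C(\omega')=(n,J_2^n(\theta_z\omega))$, and there are only
countably many pairs $(n,z)$.
\end{proof}

\subsection{Rearrangement on the cells}\label{sec:rearr}

\begin{prop}\label{prop:map}
There is a Borel map $f:\Omega\to\Omega$ such that $f_\#\IP_\xi=\IP_\eta$ and
$(\omega,f(\omega))\in R$ for $\IP_\xi$-a.e.\ $\omega$.
\end{prop}

\begin{proof}
Take $q$ from Lemma \ref{lem:coupling}. By Lemma \ref{lem:palm}(a), $\IP_q$ has
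marginals $\IP_\xi$ and $\IP_\eta$. Use (F3) to write $\IP_q=\int Q_c\,m(dc)$
with respect to the map $(\omega,\omega')\mapsto C(\omega)$, and let $\mu_c$ and
$\nu_c$ be the marginals of $Q_c$. Then
\begin{equation}\label{eq:disint}
\IP_\xi=\int\mu_c\,m(dc),\qquad\IP_\eta=\int\nu_c\,m(dc).
\end{equation}
For $m$-a.e.\ $c$, the measure $\mu_c$ is concentrated on the cell $C^{-1}\{c\}$
and $Q_c(R)=1$. For such $c$, both $\mu_c$ and $\nu_c$ are concentrated on the
orbit $O_c$ that contains this cell.

We claim that, for $m$-a.e.\ $c$, either $\mu_c$ has no atoms or $O_c$ is a
single point. Consider
\[
A=\{\omega\in\Omega:\ \mu_{C(\omega)}(\{\omega\})>0,\ H(\omega)\neq\IR^d\}.
\]
This set is Borel, because $(c,\omega)\mapsto\mu_c(\{\omega\})$ is Borel and the
fixed points of the shift form a closed set. A probability measure has at most
countably many atoms, so $A$ meets each cell in a countable set. By Lemma
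\ref{lem:cells}(ii), it meets each orbit in a countable set. Thus, for every
$\omega$, the set $\{x:\theta_x\omega\in A\}$ is a countable union of cosets of
$H(\omega)$, and it is empty if $H(\omega)=\IR^d$. By (F4) it is covered by
countably many hyperplanes, so it is almost surely $\xi$-null. This gives
$\IP_\xi(A)=0$, and hence $\mu_c(A)=0$ for $m$-a.e.\ $c$. For almost every $c$,
therefore, any atom of $\mu_c$ is a fixed point of the shift, which proves the
claim.

By (F2) we may identify $\Omega$ with $[0,1]$ as a measurable space. For
$t,u\in[0,1]$ define
\[
F_c(t)=\mu_c([0,t]),\qquad
G_c(u)=\min\{t\in[0,1]:\nu_c([0,t])\ge u\},
\]
and put
\[
f(\omega)=G_{C(\omega)}\bigl(F_{C(\omega)}(\omega)\bigr).
\]
Both $F$ and $G$ are jointly Borel, the latter because $G_c(u)\le t$ if and only
if $\nu_c([0,t])\ge u$. So $f$ is Borel. If $\mu_c$ has no atoms, then $F_c$
sends $\mu_c$ to the uniform distribution, which $G_c$ sends to $\nu_c$. If
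$O_c=\{t\}$, then $\mu_c=\nu_c=\delta_t$ and $G_c(F_c(t))=G_c(1)=t$. Since
$f=G_c\circ F_c$ on the cell $C^{-1}\{c\}$, we obtain
\[
f_\#\mu_c=\nu_c\qquad\text{for $m$-a.e.\ $c$.}
\]
In particular, for these $c$ and $\mu_c$-a.e.\ $\omega$, both $\omega$ and
$f(\omega)$ lie in $O_c$. Both assertions now follow from \eqref{eq:disint}.
\end{proof}

\subsection{The allocation}\label{sec:alloc}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Take $f$ from Proposition \ref{prop:map}. The set
$Z(\omega)=\{x:\theta_x\omega=f(\omega)\}$ is closed, and it is nonempty for
$\IP_\xi$-a.e.\ $\omega$. We choose a point $Y(\omega)$ in it as follows. Fix an
enumeration of the closed dyadic cubes. Take the first unit cube that meets
$Z(\omega)$, then the first of its $2^d$ children that meets $Z(\omega)$, and so
on. These cubes shrink to a point $Y(\omega)\in Z(\omega)$. If $Z(\omega)$ is
empty, set $Y(\omega)=0$. The map $Y$ is Borel, because a cube $L$ meets
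$Z(\omega)$ exactly when $(\omega,f(\omega))\in R_L$.

Now define
\[
T(\omega,x)=x+Y(\theta_x\omega).
\]
This map is Borel and satisfies \eqref{eq:alloc}, so it is a factor allocation.
The random measure $\tilde q=(\mathrm{id},T)_\#\xi$ is equivariant, with
marginals $\xi$ and $T_\#\xi$. Since
$\theta_{T(\omega,x)}\omega=\theta_{Y(\theta_x\omega)}\theta_x\omega$, its Palm
measure is the image of $\IP_\xi$ under
$\omega\mapsto(\omega,\theta_{Y(\omega)}\omega)$. Moreover,
$\theta_{Y(\omega)}\omega=f(\omega)$ for $\IP_\xi$-a.e.\ $\omega$. By Lemma
\ref{lem:palm}(a),
\[
\IP_{T_\#\xi}=f_\#\IP_\xi=\IP_\eta,
\]
and Lemma \ref{lem:palm}(b) gives $T_\#\xi=\eta$ almost surely.
\end{proof}

\end{document}
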